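\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mc}{\mathcal}
\newcommand{\Kt}{K^{\mathrm{top}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\Large POLYNOMIAL REPRESENTATIVES IN THE $K$-THEORY OF GRADED
$C^*$-ALGEBRAS WITH AN APPLICATION TO PIMSNER ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small We prove that a $C^*$-algebra with a circle action has the same $K_0$ as its
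ring of trigonometric polynomials. More generally, the algebraic direct sum of the
fibres of any Fell bundle over a free group has the same $K_0$ as the reduced
$C^*$-algebra of the bundle. For free groups and in degree zero, this removes the
stability hypothesis from a theorem of Corti\~nas and Tartaglia. For circle actions
we show in addition that every projection is stably equivalent to a polynomial
projection, which is unique up to stable equivalence by polynomial partial isometries.
The results apply to all Cuntz--Pimsner algebras, and they fail for actions of the
two-torus.
\end{abstract}

\section{Introduction}

The $K$-theory of a $C^*$-algebra is often studied on a dense subalgebra. If $D$
carries an action of the circle, one may use the smooth elements, because they are
closed under holomorphic functional calculus. By the Oka principle of J.-B.~Bost
\cite{Bost}, one may even use elements whose Fourier coefficients decay exponentially.
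The smallest natural candidate is the ring $\mc D$ of trigonometric polynomials, that
is, of elements with finitely many nonzero Fourier coefficients. Here no functional
calculus is available. Nevertheless, the Powers--Rieffel projections \cite{Rieffel}
are polynomials, and one may ask whether $K_0(\mc D)\to K_0(D)$ is always bijective.
The same question arises for the algebraic crossed product $A\rtimes G$ of a
$C^*$-algebra by a discrete group, inside the reduced crossed product $A\rtimes_rG$.

The closest earlier result is due to G.~Corti\~nas and G.~Tartaglia \cite{CTa}: if $G$
has the Haagerup property and $A$ is separable and \emph{stable}, then $A\rtimes G$ and
$A\rtimes_rG$ have the same $K$-theory. For Leavitt path algebras, comparison theorems
with complex or stable coefficients were given by P.~Ara, M.~Brustenga and
G.~Corti\~nas \cite{ABC}. There are also exact sequences of Pimsner--Voiculescu type
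for rings, proved in \cite{CTh1} for crossed products and by T.~Lescure \cite{Lescure}
for Cuntz--Pimsner rings (see also \cite{CL}). These are sequences in homotopy
$K$-theory. To draw conclusions about $K_0$ one has to control Nil-groups and negative
$K$-groups, which is usually done by a regularity hypothesis that $C^*$-algebras do not
satisfy in general.

We will show that for free groups no hypothesis on the coefficients is needed.
Theorem~\ref{crossed} states that $K_0(A\rtimes G)\cong K_0(A\rtimes_rG)$ for every
$C^*$-algebra $A$, and Theorem~\ref{main} is the corresponding statement for Fell
bundles. In particular, the question above has a positive answer for every circle
action. Theorem~\ref{star} refines this answer by taking the involution into account:
idempotents may be replaced by projections, and similarities by partial isometries,
without leaving the polynomials. This is not automatic, because the usual formulae for
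these replacements involve inverses and square roots.

The proof of Theorem~\ref{crossed} uses the quotient of the operators on the standard
Hilbert module by the non-closed ideal of finite rank operators. A Banach version of
this quotient was introduced by K.~Aoki \cite{Aoki}, building on work of V.~Drinfeld
\cite{Drinfeld}, in order to prove homotopy invariance of $K_{-1}$. For $C^*$-algebras,
the factorisation behind the Aluthge transform \cite{Aluthge} survives in the quotient,
and this disposes of the twisted Nil-groups that occur. We need only two degrees, and we
do not settle J.~Rosenberg's conjectures on the lower $K$-groups of $C^*$-algebras
\cite{Rosenberg}; for the commutative case of those see \cite{CTh2}.
Theorem~\ref{star} rests on two further constructions, a gluing of projections of
Loring's type \cite{Loring} and a factorisation of Fej\'er--Riesz type.

As an application, we obtain in Theorem~\ref{pimsner} an exact sequence for $K_0$ of
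the polynomial subalgebra of an arbitrary Cuntz--Pimsner algebra.

The results do not extend to the neighbouring degrees, nor to any group containing
$\mZ^2$ (Remark~\ref{sharp}). We prove the statements about projections for $G=\mZ$
only.

\section{Preliminaries}

All rings are complex algebras, not necessarily unital, and $R^+=R\oplus\mC$ is the
unitization. We write $K_n$ for algebraic $K$-theory, $\Kt_1$ for the topological group,
and $\mK$ for the compact operators on $\ell^2\mN$. Recall that
\[
K_{-1}(R)=\operatorname{coker}\bigl(K_0(R[z])\oplus K_0(R[z^{-1}])\to
K_0(R[z,z^{-1}])\bigr).
\]
The functors $K_0$ and $K_{-1}$ are split exact, commute with directed colimits, and are
unchanged when $R$ is replaced by the finitely supported matrices over $R$. An ideal $I$
in a unital ring $S$ gives a natural exact sequence
\begin{equation}\label{bass}
K_1(S/I)\to K_0(I)\to K_0(S)\to K_0(S/I)\to K_{-1}(I)\to K_{-1}(S).
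\end{equation}
If $I$ lies in the Jacobson radical, then $K_0(S)\to K_0(S/I)$ is injective. For these
facts see \cite[Chapters II and III]{Weibel}.

For an automorphism $\alpha$ of $R$, the twisted polynomial ring $R_\alpha[t]$ has the
relation $ta=\alpha(a)t$. The symbol $\rtimes$ always denotes the algebraic crossed
product, which consists of finite sums $\sum a_gU_g$. The reduced $C^*$-crossed product
is written $\rtimes_r$, also for $G=\mZ$.

\begin{Def}
A $*$-subalgebra $R$ of a $C^*$-algebra is called finitely closed if it contains the
$C^*$-algebra generated by each of its finite subsets. We denote its closure by
$\bar R$.
\end{Def}

Equivalently, $R$ is the union of a directed family of $C^*$-subalgebras. If $R$ is
finitely closed, so are $R^+$, $M_n(R)$ and the corners of $R$. Every $*$-automorphism
of $R$ is isometric and permutes the finitely generated $C^*$-subalgebras. By continuity
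of topological $K$-theory,
\begin{equation}\label{kzero}
K_0(R)\cong K_0(\bar R).
\end{equation}
Automorphisms of $*$-algebras are always assumed to preserve the involution.

\section{Graded algebras}

Let $(B_g)_{g\in G}$ be a Fell bundle over a discrete group, and let $D$ be its reduced
cross-sectional algebra; we refer to \cite{Exel} for these notions. We regard the fibres
as closed subspaces of $D$. For $G=\mZ$, the algebra $D$ is an arbitrary $C^*$-algebra
with a continuous circle action $\gamma$, and the $B_n$ are its spectral subspaces.
Denote by $e_{g,h}$ the matrix units on $\ell^2G$, and by $\lambda$ the left regular
representation.

\begin{Def}
A polynomial subalgebra of $D$ is a $*$-subalgebra $\mc D=\bigoplus_g\mc D_g$
(algebraic direct sum), with $\mc D_g$ dense in $B_g$, such that
\[
R(\mc D):=\operatorname{span}\{b\otimes e_{g,h}\mid g,h\in G,\ b\in\mc D_{g^{-1}h}\}
\subseteq D\otimes\mK(\ell^2G)
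\]
is finitely closed.
\end{Def}

The basic example is $\mc D=\bigoplus_gB_g$. In this case the matrices in $R(\mc D)$
supported in $X\times X$ form a $C^*$-algebra for every finite $X\subseteq G$. Smaller
examples appear in Section~\ref{application}.

The group $G$ acts on $R(\mc D)$ by conjugation with $1\otimes\lambda_k$. The next lemma
is a form of Cohen--Montgomery and Takai duality (\cite{CM}, \cite{Exel}).

\begin{Lem}\label{duality}
Let $R=R(\mc D)$. The map $\Theta(xU_k)=x(1\otimes\lambda_k)$ is a $*$-isomorphism from
$R\rtimes G$ onto the algebra $M_G(\mc D)$ of finitely supported matrices. It extends to
an isomorphism $\bar R\rtimes_rG\cong D\otimes\mK(\ell^2G)$.
\end{Lem}

\begin{proof}
Clearly $\Theta$ is a $*$-homomorphism. For $b\in\mc D_s$ it maps
$(b\otimes e_{g,gs})U_k$ to $b\otimes e_{g,h}$, where $h=k^{-1}gs$. For fixed $g$ and
$s$, the elements $k$ and $h$ determine each other, so $\Theta$ is bijective.

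By Fell absorption, the reduced norm on $R\rtimes G$ is computed by the representation
$xU_k\mapsto x(1\otimes\lambda_k)\otimes\lambda_k$. It sends the above element to
\[
b\otimes e_{g,h}\otimes\lambda_{gsh^{-1}}=W(b\otimes e_{g,h}\otimes\lambda_s)W^*,
\qquad W=\sum_g1\otimes e_{g,g}\otimes\lambda_g .
\]
The map $B_s\ni b\mapsto b\otimes\lambda_s$ extends to an injective $*$-homomorphism on
$D$, by the absorption principle for Fell bundles \cite[Chapter 18]{Exel}. Hence
$\Theta$ is isometric.
\end{proof}

\section{Morita contexts and finite rank operators}

We need a special case of Morita invariance for nonunital rings, for which the general
reference is \cite{Quillen}. We include the short proof.

\begin{Lem}\label{morita}
Let $p$ be an idempotent in a unital ring $S$, and let $I=SpS$. The inclusion
$pSp\to I$ induces isomorphisms on $K_0$ and $K_{-1}$.
\end{Lem}

\begin{proof}
It suffices to treat $K_0$, since we can then apply the result to the polynomial and
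Laurent polynomial rings over $S$. Put $T=I^+$, so that $I=TpT$ and $pTp=pSp$. Call a
right $T$-module \emph{small} if it is a direct summand of some $(pT)^m$. The
Grothendieck group of the small modules is $K_0(pSp)$. A finitely generated module $N$
with $N=NI$ is generated by $Np$, and is therefore a quotient of a small module.

An element of $K_0(I)$ has the form $[P]-[T^n]$, with a map $f:T^n\to P$ that is
bijective modulo $I$. The cokernel $N$ of $f$ satisfies $N=NI$. Hence there are a small
module $L$ and a map $h:L\to P$ such that $(f,h):T^n\oplus L\to P$ is onto. Its kernel
$Q$ is finitely generated projective with $Q=QI$, so it is small. Thus
$[P]-[T^n]=[L]-[Q]$, which proves surjectivity.

Now let $Q$, $Q'$ be small, and let $u:Q\oplus T^n\to Q'\oplus T^n$ be an isomorphism.
After composing with a scalar matrix, we may assume that
$u=\left(\begin{smallmatrix}a&b\\c&1+d\end{smallmatrix}\right)$ with $d\in M_n(I)$. We
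can write $d=xy$ with $y:T^n\to L$ and $x:L\to T^n$, where $L$ is small. The map
\[
\begin{pmatrix}a&b&0\\c&1&x\\0&-y&1\end{pmatrix}:
Q\oplus T^n\oplus L\to Q'\oplus T^n\oplus L
\]
is invertible, because its Schur complement with respect to the last diagonal entry is
$u$. Its Schur complement with respect to the middle entry is then an isomorphism
$Q\oplus L\to Q'\oplus L$. This proves injectivity.
\end{proof}

For a unital $C^*$-algebra $A$, let $\mc M(A)$ be the algebra of adjointable operators
on the Hilbert module $\ell^2\mN\otimes A$. It is functorial for unital
$*$-homomorphisms, and the functor preserves injections.

\begin{Def}
For a unital finitely closed algebra $S$, let $\mc M(S)$ be the directed union of the
$\mc M(A)$, where $A$ runs through the finitely generated $C^*$-subalgebras of $S$
containing $1$. With $p=e_{0,0}$, we set
\[
\mc F(S)=\mc M(S)\,p\,\mc M(S),\qquad \mc Q(S)=\mc M(S)/\mc F(S).
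\]
\end{Def}

No closure is taken here. We omit $S$ from the notation when it is fixed. The algebra
$\mc M$ is finitely closed, $\mc F$ is a $*$-ideal, and $p\mc Mp=S$. An automorphism
$\alpha$ of $S$ extends to $\mc M$, fixing the scalar operators
$\mathbb B(\ell^2\mN)$. It therefore acts on $\mc F$ and $\mc Q$. If $S$ is a
$C^*$-algebra, then $\mc F$ is dense in the ideal $S\otimes\mK$ of compact operators.

\begin{Lem}\label{swindle}
The groups $K_0(\mc M)$, $K_{-1}(\mc M)$ and $K_0(\mc M_\alpha[t])$ vanish.
\end{Lem}

\begin{proof}
Choose scalar isometries $v_0,v_1,\dots$ with $\sum v_kv_k^*=1$. Put
$x^\infty=\sum v_kxv_k^*$ and $w=\sum v_{k+1}v_k^*$. Then $x\mapsto x^\infty$ is a
unital endomorphism of $\mc M$ that commutes with $\alpha$. The isometries $v_0$ and
$w$ have complementary ranges, and
\[
v_0xv_0^*+wx^\infty w^*=x^\infty .
\]
The endomorphism and this identity extend to $\mc M_\alpha[t]$ and to
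$\mc M[z,z^{-1}]$. Over each of the three rings we get $[e]+[e^\infty]=[e^\infty]$ for
every idempotent matrix $e$, so their $K_0$ vanishes. Finally, $K_{-1}(\mc M)$ is a
quotient of $K_0(\mc M[z,z^{-1}])$.
\end{proof}

The following property is shared by all semiprime ideals of $C^*$-algebras
\cite{GKT}. For $\mc F$ it can be checked directly.

\begin{Lem}\label{hereditary}
If $y\in\mc M$ and $y^*y\le z$ for some $z\in\mc F$, then $y\in\mc F$. Consequently, a
matrix $y\in M_n(\mc M)$ with $y^*y\in M_n(\mc F)$ lies in $M_n(\mc F)$.
\end{Lem}

\begin{proof}
Write $z=\sum_{i=1}^mx_ipx_i'$. All the elements involved lie in one $C^*$-algebra
$\mc M(A)$. As $z$ is self-adjoint,
\[
z\le\tfrac12\sum_i(x_ipx_i^*+x_i'^*px_i')=Z^*Z
\]
for an operator $Z$ with $Z=qZ$, where $q=\sum_{k<2m}e_{k,k}\in\mc F$. By
\cite[Proposition 1.4.5]{Pedersen}, we have $y=u(Z^*Z)^{1/4}$ for some $u\in\mc M(A)$.
The norm limit $Y=\lim_kZ(Z^*Z+1/k)^{-3/8}$ satisfies $Y=qY\in\mc F$ and
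$Y^*Y=(Z^*Z)^{1/4}$. Thus $y\in\mc F$. For matrices, use
$y_{ij}^*y_{ij}\le(y^*y)_{jj}$.
\end{proof}

\section{The first negative $K$-group and the Nil-groups}

We begin with $K_{-1}$. The identification with $K_0(\mc Q)$ and the injectivity in the
next proof follow the argument of \cite{Aoki}.

\begin{Lem}\label{minusone}
For finitely closed $R$ there is a natural isomorphism $K_{-1}(R)\cong\Kt_1(\bar R)$.
In particular, the corner embedding $R\to\bar R\otimes\mK$ induces isomorphisms on
$K_0$ and $K_{-1}$.
\end{Lem}

\begin{proof}
By continuity and split exactness, it suffices to give an isomorphism for unital
$C^*$-algebras $A$ that is natural for unital maps. Let
$\mc C=\mc M/(A\otimes\mK)$. Lemmas \ref{morita} and \ref{swindle}, the sequence
\eqref{bass} and the topological six-term sequence yield natural maps
\[
K_{-1}(A)\cong K_{-1}(\mc F)\cong K_0(\mc Q)\longrightarrow K_0(\mc C)\cong\Kt_1(A).
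\]
We show that the arrow is bijective. A compact operator $k$ is at distance less than
one from $\mc F$, so $1+k$ is invertible in $\mc Q$. Hence the kernel of
$\mc Q\to\mc C$ lies in the Jacobson radical, and the arrow is injective.

Given a projection in $M_n(\mc C)$, choose a self-adjoint lift $h$. Fix a continuous
function
\begin{equation}\label{chi}
\chi:\mR\to[0,1],\qquad \chi=0\text{ on }(-\infty,\tfrac13],\qquad
\chi=1\text{ on }[\tfrac23,\infty).
\end{equation}
Then $\chi(h)$ is again a lift. Put $k=\chi(h)-\chi(h)^2$ and $e=\varphi(h)$, where
$\varphi$ is continuous, equals $1$ on $[\frac13,\frac23]$, and vanishes at $0$ and
$1$. Then $e$ is compact and $ek=k$. Choose $e_0\in M_n(\mc F)$ with $\|e-e_0\|<1$. We
obtain $k=(1-(e-e_0))^{-1}e_0k\in M_n(\mc F)$. So $\chi(h)$ is idempotent over $\mc Q$,
and the arrow is onto.

The last assertion follows from \eqref{kzero} and stability of topological $K$-theory.
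\end{proof}

We now fix a unital finitely closed algebra $S$ with an automorphism $\alpha$.

\begin{Lem}\label{factor}
Let $B$ be either $S$ or $\mc Q(S)$. Every $N\in M_n(B)$ has a factorisation $N=ab$
such that, for all $y\in M_n(B)$,
\[
Ny=0\ \Rightarrow\ by=0\qquad\text{and}\qquad yN=0\ \Rightarrow\ ya=0 .
\]
\end{Lem}

\begin{proof}
In both cases $M_n(B)=C/I$, where $C$ is finitely closed and $I$ is a $*$-ideal such
that $y^*y\in I$ implies $y\in I$. For $B=S$ we take $I=0$, and for $B=\mc Q$ we use
Lemma~\ref{hereditary}. We use the same letters for lifts to $C$. Put
\[
b=|N|^{1/2},\qquad a=\lim_kN(|N|+1/k)^{-1/2}.
\]
These elements belong to $C$, and they satisfy $ab=N$ and $aa^*=|N^*|$.

Suppose that $Ny\in I$. Then $(|N|y)^*(|N|y)=(Ny)^*(Ny)\in I$, so $|N|y\in I$. Hence
$(by)^*(by)=y^*|N|y\in I$, and $by\in I$. If $yN\in I$, the same argument for $N^*$
gives $|N^*|y^*\in I$. Then $(ya)(ya)^*=y|N^*|y^*\in I$, and $ya\in I$.
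\end{proof}

\begin{Prop}\label{nil}
The inclusion $S\to S_\alpha[t]$ induces isomorphisms on $K_1$ and $K_0$.
\end{Prop}

\begin{proof}
Evaluation at $t=0$ gives injectivity. We first show that
$K_1(B)\to K_1(B_\alpha[t])$ is onto for $B=S$ and for $B=\mc Q$.

Let $g$ be an invertible matrix over $B_\alpha[t]$ with constant term $1$. If $g$ has
degree $d\ge2$, write $g=g'+xy$ with $x=g_dt^{d-1}$ and $y=t$. Then $g$ has the same
class as $\left(\begin{smallmatrix}g'&x\\-y&1\end{smallmatrix}\right)$, which has
smaller degree and constant term $1$. By this trick of Higman we may assume that
$g=1-Nt$. The inverse of $g$ is a polynomial, so $(Nt)^k=0$ for some $k$.

We prove $[g]=0$ by induction on $k$. The case $k=1$ is trivial. Let $k\ge2$, and factor
$N=ab$ as in Lemma~\ref{factor}. The matrices $1-a\cdot bt$ and $1-bt\cdot a$ have the
same class in $K_1$. With $z=\alpha(N)\cdots\alpha^{k-2}(N)$, which is $1$ if $k=2$, we
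have
\[
0=(Nt)^k=Nz\,\alpha^{k-1}(N)\,t^k,\qquad (bta)^{k-1}=bz\,\alpha^{k-1}(a)\,t^{k-1}.
\]
The first implication of Lemma~\ref{factor} gives $bz\,\alpha^{k-1}(N)=0$. The second,
applied to $y=\alpha^{1-k}(bz)$, gives $bz\,\alpha^{k-1}(a)=0$. Thus $(bta)^{k-1}=0$,
and the induction is complete. This proves the assertion on $K_1$.

By \eqref{bass} and Lemma~\ref{swindle}, the boundary map
$K_1(\mc Q_\alpha[t])\to K_0(\mc F_\alpha[t])$ is onto. We have just seen that
$K_1(\mc Q)\to K_1(\mc Q_\alpha[t])$ is onto. By naturality of the boundary map,
$K_0(\mc F)\to K_0(\mc F_\alpha[t])$ is onto. Now $\mc F_\alpha[t]$ is the ideal of
$\mc M_\alpha[t]$ generated by $p$, and the corresponding corner is $S_\alpha[t]$. So
Lemma~\ref{morita} identifies the last map with $K_0(S)\to K_0(S_\alpha[t])$.
\end{proof}

\section{Comparison of the algebraic and reduced crossed product}

We use two results from the literature. For a unital ring $S$ with an automorphism
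$\alpha$, let $NK_n(S,\alpha)$ be the cokernel of $K_n(S)\to K_n(S_\alpha[t])$.

\medskip
\noindent\textbf{(A)} Let a free group $G$ of finite rank $m$ act by $\alpha$ on a
unital ring $S$. Let $H^G_*(-;S)$ be the equivariant homology theory with
$H_n^G(G/L;S)=K_n(S\rtimes L)$, which is natural in $S$ \cite{BR}. The assembly map
$H_n^G(EG;S)\to K_n(S\rtimes G)$ fits into a long exact sequence whose relative term in
degree $n$ is
\[
\bigoplus_{\langle c\rangle}NK_n(S,\alpha_c)\oplus NK_n(S,\alpha_c^{-1}).
\]
The sum runs over the conjugacy classes of maximal infinite cyclic subgroups.

This combines three theorems. The Farrell--Jones conjecture with coefficients holds for
hyperbolic groups \cite{BLR}. The classifying space of $G$ for virtually cyclic
subgroups is obtained from $EG$ by coning off one copy of $EC$ for each maximal infinite
cyclic subgroup $C$ \cite[Section 2]{LW}. For such a $C$ the relative term is given by
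the twisted Bass--Heller--Swan decomposition \cite{LS}.

\medskip
\noindent\textbf{(B)} Let $G$ be a countable group with the Haagerup property, for
example a free group, and let $A$ be a separable $G$-$C^*$-algebra. Then the inclusion
\[
(A\otimes\mK)\rtimes G\to(A\otimes\mK)\rtimes_rG
\]
induces an isomorphism in $K$-theory \cite{CTa}. We use this for $K_0$ only. There
separability may be dropped, because $A\otimes\mK$ is the directed union of the
$A'\otimes\mK$ with $A'\subseteq A$ separable and invariant.

\begin{Th}\label{crossed}
Let $G$ be a locally free group acting on a finitely closed algebra $R$, for instance
on an arbitrary $C^*$-algebra. Then the inclusion induces an isomorphism
\[
K_0(R\rtimes G)\cong K_0(\bar R\rtimes_rG).
\]
\end{Th}

\begin{proof}
Both sides are colimits over the finitely generated subgroups of $G$. We may thus assume
that $G$ is free of finite rank $m$.

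Let $S$ be a unital finitely closed $G$-algebra. By Proposition~\ref{nil}, the relative
terms in (A) vanish for $n=0$ and $n=1$. Hence $H_0^G(EG;S)\cong K_0(S\rtimes G)$. Take
the Cayley tree as a model of $EG$. Its cellular filtration gives an exact sequence,
natural in $S$:
\[
K_0(S)^m\to K_0(S)\to K_0(S\rtimes G)\to K_{-1}(S)^m\to K_{-1}(S).
\]
Apply this to the equivariant map $R^+\to(\bar R\otimes\mK)^+$. By
Lemma~\ref{minusone} and the five lemma, it induces an isomorphism on $K_0$ of the
algebraic crossed products. Splitting off $K_0(\mC[G])$, we see that the first map in
\[
K_0(R\rtimes G)\to K_0((\bar R\otimes\mK)\rtimes G)\to
K_0((\bar R\otimes\mK)\rtimes_rG)\cong K_0(\bar R\rtimes_rG)
\]
is bijective. The second is bijective by (B), and the composite is induced by the
inclusion.
\end{proof}

\begin{Th}\label{main}
Let $D$ be the reduced $C^*$-algebra of a Fell bundle over a locally free group, and let
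$\mc D\subseteq D$ be a polynomial subalgebra. Then $K_0(\mc D)\to K_0(D)$ is an
isomorphism. In particular, this holds for the ring of trigonometric polynomials in any
$C^*$-algebra with a circle action.
\end{Th}

\begin{proof}
Apply Theorem~\ref{crossed} to $R(\mc D)$. By Lemma~\ref{duality}, the map
$K_0(M_G(\mc D))\to K_0(D\otimes\mK(\ell^2G))$ is bijective. The corner embeddings
identify it with the map in question.
\end{proof}

\begin{Rem}\label{sharp}
The theorem fails for every group containing $\mZ^2$. Take the Fell bundle with fibre
$\mC$ over $\mZ^2$ and zero elsewhere. Then $K_0(\mc D)=K_0(\mC[\mZ^2])=\mZ$, whereas
$K_0(D)=K_0(C(\mT^2))=\mZ^2$ (compare \cite[Section 8.4]{ABCPV}). Thus the stability
hypothesis in (B) cannot be removed for all groups with the Haagerup property. If we
grade the same algebras by one of the two variables, we also see that density of the
$\mc D_g$ alone is not sufficient, even for $G=\mZ$.

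The degree cannot be changed to $\pm1$ either. We have $K_1(\mC)=\mC^\times$ and
$\Kt_1(\mC)=0$, while $K_{-1}(\mC[\mZ])=0$ and $\Kt_1(C(\mT))=\mZ$.
\end{Rem}

\section{The Toeplitz extension and polynomial projections}

From now on $G=\mZ$. In this section, $R$ is a finitely closed algebra with an
automorphism $\alpha$. We assume that $R$ has local units: every finite subset lies in
$qRq$ for a projection $q\in R$. Then $R$ is a directed union of unital $C^*$-algebras.
We write $UaU^*=\alpha(a)$.

Recall the Toeplitz extension of Pimsner and Voiculescu \cite{PV},
\[
0\to\bar R\otimes\mK\to\mc T\to\bar R\rtimes_r\mZ\to0 .
\]
The algebra $\mc T$ is generated by $\bar R$ and $\bar RV$, where $V$ is an isometric
multiplier lifting $U$ and $Va=\alpha(a)V$. The projection $P_0=1-VV^*$ commutes with
$\bar R$, and $a\mapsto aP_0$ is a corner embedding into the ideal. The exponential map
$\delta$ of the extension fits into the exact sequence
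\begin{equation}\label{pv}
K_0(\bar R)\to K_0(\bar R\rtimes_r\mZ)\xrightarrow{\ \delta\ }\Kt_1(\bar R)
\xrightarrow{\,1-\alpha_*^{-1}\,}\Kt_1(\bar R).
\end{equation}

Our building block is the projection of Loring \cite{Loring}. Identify $\mT$ with
$[0,1]$ modulo the endpoints, and put
\[
f(s)=1-|2s-1|,\qquad g=\sqrt{f-f^2}\cdot1_{[0,1/2]},\qquad
h=\sqrt{f-f^2}\cdot1_{[1/2,1]}.
\]
These are continuous functions on $\mT$ that vanish at $1\in\mT$. For a unitary $v$ in a
$C^*$-algebra with unit $P$, let
\[
E_0(v)=\begin{pmatrix}f(v)&g(v)\\g(v)&P-f(v)\end{pmatrix},\qquad
E_1(v)=\begin{pmatrix}0&h(v)\\0&0\end{pmatrix}.
\]
Since $gh=0$ and $g^2+h^2=f-f^2$, we have for each $v$
\begin{equation}\label{loring}
E_0E_1+E_1E_0=E_1,\qquad E_0^2+E_1E_1^*+E_1^*E_1=E_0 .
\end{equation}
Moreover $E_1(v)E_1(v')=0$ for all $v$ and $v'$.

We will join such blocks along a homotopy. The result is only close to a projection, but
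its defect has degree zero, so it can be corrected without increasing the degree. The
correction of an almost idempotent by a function of its defect is used in the same way
in \cite{Drinfeld}.

\begin{Prop}\label{projections}
The group $K_0(\bar R\rtimes_r\mZ)$ is generated by projections of the form
$x_0+x_1U+U^*x_1^*$, where $x_0$ and $x_1$ are matrices over $R$.
\end{Prop}

\begin{proof}
The group $K_0(\bar R)$ is generated by projections over $R$. By \eqref{pv}, it is
therefore enough to find, for each $\xi\in\Kt_1(\bar R)$ with $\alpha_*\xi=\xi$, a
projection $e$ of the stated form with $\delta[e]=-\xi$.

By continuity of $\Kt_1$, the class $\xi$ is represented by a unitary $u$ in a corner
$pM_n(R)p$. After increasing $n$, we find a $C^*$-subalgebra of $M_n(R)$ with unit
$P\ge p,\alpha(p)$ in which $u+(P-p)$ and $\alpha(u)+(P-\alpha(p))$ are joined by a path
of unitaries. Choose a fine subdivision $u_1,\dots,u_N$ of the path, with $N\ge3$ and
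\[
u_1=u+(P-p),\qquad u_{N-1}=u_N=\alpha(u)+(P-\alpha(p)).
\]
For $\varphi\in\{f,g,h\}$ we have $\varphi(u_N)=\alpha(\varphi(u_1))$, and this element
lies in the corner of $\alpha(p)$. Define
\begin{align*}
Q_0&=\sum_{j=1}^NE_0(u_j)\otimes e_{j,j}
+\sum_{j=1}^{N-1}\bigl(E_1(u_j)\otimes e_{j,j+1}+E_1(u_j)^*\otimes e_{j+1,j}\bigr),\\
Q_1&=E_1(u_N)\otimes e_{N,1},\qquad\qquad Q=Q_0+Q_1U+U^*Q_1^* .
\end{align*}

We compute $Q^2-Q$. The coefficient of $U^2$ is $Q_1\alpha(Q_1)=0$. The coefficient of
$U$ is $Q_0Q_1+Q_1\alpha(Q_0)-Q_1$. Its entries at $(N-1,1)$ and $(N,2)$ are products of
two matrices of type $E_1$, so they vanish. The only other entry is at $(N,1)$, and it
equals
\[
E_0(u_N)E_1(u_N)+E_1(u_N)\,\alpha(E_0(u_1))-E_1(u_N).
\]
As $h(u_N)\alpha(P)=h(u_N)=h(u_N)P$, we may replace $\alpha(E_0(u_1))$ by $E_0(u_N)$
here. The entry then vanishes by \eqref{loring}. Consequently
\[
Q^2-Q=d:=Q_0^2+Q_1Q_1^*+\alpha^{-1}(Q_1^*Q_1)-Q_0
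\]
is a matrix over $R$. It is self-adjoint and tridiagonal. With $u_0:=u_1$, the relations
\eqref{loring} give
\begin{align*}
d_{j,j}&=E_1(u_{j-1})^*E_1(u_{j-1})-E_1(u_j)^*E_1(u_j),\\
d_{j,j+1}&=E_1(u_j)\bigl(E_0(u_{j+1})-E_0(u_j)\bigr).
\end{align*}
So the last row and column of $d$ vanish, and $\|d\|<1/8$ if the subdivision is fine
enough.

Since $t-t^2\ge2/9$ on $[\frac13,\frac23]$, the spectrum of $Q$ misses this interval.
With $\chi$ as in \eqref{chi}, the element $e=\chi(Q)$ is thus a projection. From
$(2Q-1)^2=1+4d$ we obtain
\[
e=Q+(2Q-1)\,\theta(d),\qquad \theta(t)=\tfrac12\bigl((1+4t)^{-1/2}-1\bigr).
\]
The matrix $\theta(d)$ has entries in $R$, because $R$ is finitely closed and
$\theta(0)=0$. Hence $e$ has the required form.

It remains to compute $\delta[e]=[\exp(2\pi i\chi(\tilde Q))]$, where
$\tilde Q=Q_0+Q_1V+V^*Q_1^*$. The calculation above, with $V$ in place of $U$, gives
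\[
\tilde Q-\tilde Q^2=c-d,\qquad c=Q_1Q_1^*P_0,\qquad cd=0 .
\]
Let $J=C_0((\frac12,1))\subseteq C(\mT)$, and define a $*$-homomorphism on $J$ by
\[
\iota(\varphi)=\left(\begin{pmatrix}\varphi(u_N)&0\\0&0\end{pmatrix}
\otimes e_{N,N}\right)P_0 .
\]
Then $c=\iota(h^2)$. We claim that $\tilde Q\,\iota(\varphi)=\iota(f\varphi)$. The term
with $V^*$ contributes nothing, since $V^*P_0=0$. The term with $V$ contributes nothing,
since $e_{N,1}e_{N,N}=0$. Finally $Q_0\,\iota(\varphi)=\iota(f\varphi)$, since
$g\varphi=0$ and the first column of $E_1$ is zero. This proves the claim. It follows
that $k(\tilde Q)\iota(\varphi)=\iota((k\circ f)\varphi)$ for every continuous $k$.

Take $k=\exp(2\pi i\chi)-1$, which is supported in $[\frac13,\frac23]$. Choose a
continuous $\psi$ with $\psi=0$ on $[-\frac18,\frac18]$ and $\psi=1$ on
$[\frac29,\infty)$. Then $k(t)=k(t)\psi(t-t^2)$. Also $\psi(c-d)=\psi(c)$, because
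$cd=0$ and $\|d\|<1/8$. Therefore
\[
k(\tilde Q)=k(\tilde Q)\,\iota(\psi(h^2))=\iota\bigl((k\circ f)\,\psi(h^2)\bigr)
=\iota(w-1).
\]
Here $w:\mT\to\mT$ equals $1$ on $[0,\frac12]$ and $\exp(2\pi i\,\chi\circ f)$ on
$[\frac12,1]$. The map $w$ has degree $-1$, so
$\delta[e]=[w(u_N)]=-\alpha_*\xi=-\xi$.
\end{proof}

\section{Determination of the equivalence classes}

Let $D$ be a unital $C^*$-algebra with a circle action $\gamma$, and let $\mc D$ be a
polynomial subalgebra containing $1$. We write $a_m$ for the component of degree $m$ of
$a\in D$. The map $a\mapsto a_0$ is a faithful conditional expectation.

The next lemma is a relative of the operator Fej\'er--Riesz theorem \cite{Rosenblum}.
The hypothesis on the inverse reduces the usual Wiener--Hopf equation to a finite linear
system, which can be solved inside $\mc D$.

\begin{Lem}\label{fejer}
Let $H\in M_n(\mc D)$ be positive and invertible, with $H^{-1}\in M_n(\mc D)$. Then
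there is $u\in GL_n(\mc D)$ such that $u^*Hu=1$.
\end{Lem}

\begin{proof}
As $M_n(\mc D)$ is a polynomial subalgebra of $M_n(D)$, we may take $n=1$. Put
$L=H^{-1}$, and choose $r\ge1$ with $H_m=0$ for $|m|>r$.

The matrix $T=(L_{m-l})_{-r\le m,l\le-1}$ is a compression of the Laurent operator with
symbol $z\mapsto\gamma_z(L)$. So it is positive and invertible in $M_r(D)$. The matrices
with $(m,l)$-entry in $\mc D_{m-l}$ form a unital finitely closed algebra, isomorphic to
a corner of $R(\mc D)$. Hence $T^{-1}$ is such a matrix too. We can thus find
$y=\sum_{l=-r}^{-1}y_l$, with $y_l\in\mc D_l$, such that
\[
x:=L(1+y)\in\mc D\quad\text{satisfies}\quad x_m=L_m+\sum_lL_{m-l}\,y_l=0
\quad(-r\le m\le-1).
\]

Write $x=x'+x''$, where $x'$ has degrees $<-r$ and $x''$ has degrees $\ge0$. Both
$Hx=1+y$ and $Hx''$ have degrees $\ge-r$, and hence so does $Hx'$. It follows that
$(x'^*Hx')_0=0$. By faithfulness, $x'=0$.

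Now $x^*Hx=x^*(1+y)$ has degrees $\le0$ and is self-adjoint. So it has degree zero, and
it equals $x_0^*=x_0$. Choose $\varepsilon>0$ with $L\ge\varepsilon$. Then
$x_0=(1+y)^*L(1+y)\ge\varepsilon(1+y)^*(1+y)$, and applying the expectation gives
$x_0\ge\varepsilon$. As $\mc D_0$ is finitely closed, $u=xx_0^{-1/2}$ belongs to
$\mc D$, and $u^*Hu=1$.

The idempotent $uu^*H=xx_0^{-1}(1+y^*)$ has degrees $\ge0$ and constant term $1$. Thus
$1-uu^*H$ is an idempotent with strictly positive degrees. Looking at its lowest
component, we see that it is zero. So $u$ is invertible, with inverse $u^*H\in\mc D$.
\end{proof}

For projections $p$, $q$ over a $*$-algebra $C$, we write $p\sim_Cq$ if $p=w^*w$ and
$q=ww^*$ for a rectangular matrix $w$ over $C$.

\begin{Th}\label{star}
Let $D$ be a unital $C^*$-algebra with a circle action. Let $\mc D$ be its ring of
trigonometric polynomials, or any polynomial subalgebra containing $1$.
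\begin{enumerate}
\item For every projection $p$ over $D$, there are $k\in\mN$ and a projection $e$ over
$\mc D$ such that $p\oplus1_k\sim_De$.
\item Two projections $p$, $q$ over $\mc D$ have the same class in $K_0(D)$ if and only
if $p\oplus1_k\sim_{\mc D}q\oplus1_k$ for some $k\in\mN$.
\end{enumerate}
\end{Th}

\begin{proof}
The algebra $R(\mc D)$ has the local units $\sum_{|i|\le m}1\otimes e_{i,i}$. By
Proposition~\ref{projections} and Lemma~\ref{duality}, we can write $[p]=[e_1]-[e_2]$
with projections $e_1,e_2\in M_m(\mc D)$. Then $p\oplus1_m$ and $e_1\oplus(1_m-e_2)$
have the same class, so they are stably equivalent over $D$. This proves (i).

In (ii) only one implication needs proof. Suppose that $[p]=[q]$ in $K_0(D)$. By
Theorem~\ref{main}, the same holds in $K_0(\mc D)$. After adding the same identity
matrix to both, and padding with zeros, we may assume that $p,q\in M_n(\mc D)$ and that
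there are
\[
v\in qM_n(\mc D)p,\quad v'\in pM_n(\mc D)q\qquad\text{with}\qquad v'v=p,\quad vv'=q .
\]
The positive element $H=v^*v+(1-p)$ has the inverse $v'v'^*+(1-p)$. Choose $u$ as in
Lemma~\ref{fejer}, so that $uu^*=H^{-1}$. Put
\[
w=\begin{pmatrix}v\\1-p\end{pmatrix}u .
\]
Then $w^*w=1_n$ and $ww^*=q\oplus(1-p)$. Therefore
\[
p\oplus1_n\ \sim_{\mc D}\ p\oplus q\oplus(1-p)\ \sim_{\mc D}\ q\oplus1_n .\qedhere
\]
\end{proof}

\section{Application to Pimsner algebras}\label{application}

Let $E$ be a $C^*$-correspondence over a $C^*$-algebra $A$. Let $\mc O_E$ be its
Cuntz--Pimsner algebra \cite{Pimsner}, in the generality of T.~Katsura \cite{Katsura},
with the gauge action. We denote by $J_E\subseteq A$ Katsura's ideal, and by
$S_\xi\in\mc O_E$ the image of $\xi\in E^{\otimes m}$, where $E^{\otimes0}=A$.

\begin{Def}
For $m,n\ge0$, let $\mc P_{m,n}$ be the closed linear span of the $S_\xi S_\eta^*$ with
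$\xi\in E^{\otimes m}$ and $\eta\in E^{\otimes n}$. We define $\mc P_E$ as the algebraic
sum of the spaces $\mc P_{m,n}$, graded by $m-n$.
\end{Def}

Suppose that $A$ and the left action are unital, and that $E$ is finitely generated and
projective. Then $\mc P_E$ is simply the $*$-algebra generated by $A$ and $E$. Indeed,
each $E^{\otimes n}$ is then an algebraic tensor product and has a finite frame
$(\eta_k)$. Every $x\in\mc P_{m,n}$ equals $\sum_k(xS_{\eta_k})S_{\eta_k}^*$, and
$xS_{\eta_k}$ lies in the image of $E^{\otimes m}$.

\begin{Lem}\label{pe}
For every correspondence $E$, the algebra $\mc P_E$ is a polynomial subalgebra of
$\mc O_E$.
\end{Lem}

\begin{proof}
The defining relations give $\mc P_{m,n}^*=\mc P_{n,m}$ and
$\mc P_{m,n}\mc P_{n',k}\subseteq\mc P_{m+n'-n,k}$ for $n'\ge n$. So $\mc P_E$ is a
dense graded $*$-subalgebra. Fix a finite set $X\subseteq\mZ$, and for $l\in\mZ$ put
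\[
C_l=\sum_{i,j\in X,\ i,j\le l}\mc P_{l-i,\,l-j}\otimes e_{i,j}\subseteq R(\mc P_E).
\]
Each $C_l$ is a $C^*$-algebra, $C_l=0$ for $l<\min X$, and $C_lC_{l'}\subseteq C_{l'}$
for $l\le l'$. The sum of a $C^*$-subalgebra and a closed ideal is closed. By induction,
$\sum_{l\le L}C_l$ is therefore a $C^*$-algebra. As $X$ and $L$ grow, these algebras
increase and exhaust $R(\mc P_E)$.
\end{proof}

Recall from \cite[Section 8]{Katsura} that $\mc O_E$ has a six-term exact sequence in
topological $K$-theory. In it, the $K$-theory of $J_E$ is mapped to that of $A$ by
$j_*-[E]$, where $j$ is the inclusion. Together with Lemma~\ref{pe} and Theorems
\ref{main} and \ref{star}, this yields

\begin{Th}\label{pimsner}
For every $C^*$-correspondence $E$ over a $C^*$-algebra $A$, the inclusion induces an
isomorphism $K_0(\mc P_E)\cong K_0(\mc O_E)$. There is an exact sequence
\[
K_0(J_E)\xrightarrow{\,j_*-[E]\,}K_0(A)\to K_0(\mc P_E)\to
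\Kt_1(J_E)\xrightarrow{\,j_*-[E]\,}\Kt_1(A).
\]
If $A$ and the left action are unital, then $K_0(\mc O_E)$ is the Grothendieck group of
the projections over $\mc P_E$ modulo $\sim_{\mc P_E}$.
\end{Th}

For a homeomorphism of a compact space $X$, the elements of $C(X)\rtimes\mZ$ are the
continuous covariant families of operators of finite range on $\ell^2\mZ$.
Theorem~\ref{star} then reads as follows.

\begin{Cor}
Let $p$ be a spectral projection belonging to a gap of a self-adjoint element of
$M_n(C(X)\rtimes_r\mZ)$. After adding a trivial summand, $p$ is equivalent to a
covariant projection of finite range. Two covariant projections of finite range are
stably equivalent by a covariant partial isometry of finite range if and only if they
have the same class in $K_0(C(X)\rtimes_r\mZ)$.
\end{Cor}

\end{document}
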